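\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\FS}{\mathsf{FS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The connectivity threshold for friends-and-strangers graphs]{A Short Proof of the Connectivity Threshold for Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a graph $X$ of $n$ positions and a graph $Y$ of friendships among $n$ people, the friends-and-strangers graph $\FS(X,Y)$ records how the people can be rearranged when only friends on adjacent positions may trade places. Alon, Defant, and Kravitz showed that if $X$ and $Y$ are independent random graphs with edge probability $p$, then $\FS(X,Y)$ becomes connected at $p=n^{-1/2+o(1)}$. We give a short, self-contained proof of their theorem. It shows that $p\geq20\sqrt{\log n/n}$ suffices, which matches the optimal order found recently by Baldissera, Dias do Couto, Griffiths, and Moreira and by Krishnan. The proof moves people by rotating them around cycles, and the only probabilistic tools are the Chernoff bound and the union bound.
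\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $X$ and $Y$ be simple graphs with $n$ vertices each. We call the vertices of $X$ \emph{positions} and the vertices of $Y$ \emph{people}, and we call two people \emph{friends} if they are adjacent in $Y$. An \emph{arrangement} is a bijection $\sigma:V(X)\to V(Y)$, and $\sigma(a)$ is the \emph{occupant} of the position $a$. In a \emph{friendly swap}, two friends who occupy adjacent positions trade places. The \emph{friends-and-strangers graph} $\FS(X,Y)$, defined by Defant and Kravitz \cite{DK}, has a vertex for each arrangement and an edge for each pair of arrangements related by one friendly swap. When $Y$ is a star, its center acts as the blank of a sliding puzzle on $X$; such puzzles were analyzed by Wilson \cite{Wilson}.

Alon, Defant, and Kravitz \cite[Theorem~1.1]{ADK} studied the case in which $X$ and $Y$ are independent samples from the binomial random graph model $\mathcal G(n,p)$. They proved that, with high probability, $\FS(X,Y)$ is disconnected when $p\leq(2^{-1/2}-\varepsilon)n^{-1/2}$ and connected when $p\geq\exp(2(\log n)^{2/3})n^{-1/2}$. The threshold is now known to have order $\sqrt{\log n/n}$. For the lower bound, see Milojevi\'c \cite{Milojevic} and the packing theorem of Bollob\'as, Janson, and Scott \cite{BJS}. The upper bound was obtained concurrently by Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} and by Krishnan \cite{Krishnan}. These two papers also allow $X$ and $Y$ to have different edge probabilities, a generalization that we do not treat.

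\subsection{Main result}

We give a new proof of the following statement.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$ be fixed, let $p=p(n)$, and sample $X$ and $Y$ independently from $\mathcal G(n,p)$. With high probability, the graph $\FS(X,Y)$ is
\begin{enumerate}[\upshape(a)]
\item disconnected if $p\leq(2^{-1/2}-\varepsilon)n^{-1/2}$;
\item connected if $p\geq20\sqrt{\log n/n}$.
\end{enumerate}
\end{theorem}

Since $20\sqrt{\log n}\leq\exp(2(\log n)^{2/3})$ for large $n$, this contains all of \cite[Theorem~1.1]{ADK}.

The difficulty lies in connectedness. The earlier proofs embed an auxiliary configuration that carries out a task for \emph{specified} people. In \cite{ADK}, the task is to exchange two given people. The configuration is a specially designed pair of graphs on about $(\log n)^{2/3}$ vertices, which is analyzed with Wilson's theorem and embedded with Janson's inequalities. The proof in \cite{BDGM} extends this method by studying expansion inside friendship neighborhoods (see the comparison in \cite[Section~1]{Krishnan}). Krishnan's proof is the most elementary of the three. It avoids Janson's inequalities and reduces the task to \emph{movability}, that is, to moving a given person onto a given adjacent position. Its configuration consists of two arms joined by a friendship edge and is built using vertex connectivity.

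We ask much less of the random graphs: \emph{some} member of a large set of people should be able to reach \emph{some} member of a large set of positions. One cycle, with no prescribed vertex and no prescribed length, is enough for this. In finding it we may discard all badly behaved vertices, so the only property of induced subgraphs that we need is that any two large disjoint sets are joined by an edge. Specified people are then handled by a greedy deterministic argument: to move a person, we first carry many of that person's friends to the neighborhoods of the starting point and the destination. This reduction is the source of the simplification.

Several other ingredients are borrowed. Reducing connectedness to exchanges across the edges of $X$ is due to Alon, Defant, and Kravitz, as is the use of one person as a blank among that person's friends. The exchange by way of a common friend on a triangle appears in \cite[Section~5]{ADK} and in work of Bangachev \cite{Bangachev}, and Krishnan brought it to the random setting. Both \cite{BDGM} and \cite{Krishnan} partition the vertices in order to test friendship neighborhoods independently, and so do we. Part (a) is deduced, as in \cite{ADK}, from a theorem of Sauer and Spencer \cite{SS}, whose proof we include.

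\subsection{Structure of the paper}

Section~\ref{sec:prelim} is deterministic and gives a sufficient condition for $\FS(X,Y)$ to be connected. Section~\ref{sec:random} proves Theorem~\ref{thm:main}, and Section~\ref{sec:future} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and terminology}

\begin{itemize}
\item Logarithms are natural, and \emph{with high probability} means with probability $1-o(1)$ as $n\to\infty$.
\item The set of neighbors of a vertex $v$ in a graph $G$ is $N_G(v)$. The subgraph induced by a set $P$ is $G|_P$, and $P$ is \emph{connected} if $G|_P$ is.
\item A graph is \emph{$k$-joined} if it has an edge between any two disjoint sets of $k$ vertices. This property passes to induced subgraphs.
\item A sequence of swaps \emph{avoids} a position if the occupant of that position takes part in none of the swaps.
\end{itemize}

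The following facts are folklore.

\begin{lemma}\label{lem:joined}
In a $k$-joined graph,
\begin{enumerate}[\upshape(a)]
\item if $|P|\geq k$, then fewer than $k$ vertices outside $P$ have no neighbor in $P$;
\item every set of $3k$ vertices has a connected subset of size at least $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition. For (b), suppose that every component of the induced subgraph has fewer than $k$ vertices. Collect components until their union first has at least $k$ vertices. This union has fewer than $2k$ vertices, so more than $k$ vertices remain, and it sends no edge to them. This is a contradiction.
\end{proof}

\subsection{Carousels}

A \emph{carousel} for an arrangement is a cycle in $X$ one of whose occupants, the \emph{driver}, is a friend of all its other occupants. Using friendly swaps, the driver can walk around the cycle indefinitely, and each other occupant moves back one step whenever the driver passes. Hence, by \emph{turning} the carousel in this way, we can bring any one of its occupants to any one of its positions while avoiding all positions off the cycle.

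\begin{definition}\label{def:good}
Let $k\geq3$ be an integer. A pair $(X,Y)$ of $n$-vertex graphs is \emph{$k$-good} if it has the following properties.
\begin{enumerate}[(G1)]
\item In each of $X$ and $Y$, all degrees are at least $9k$, and any two vertices have at least $3$ common neighbors.
\item The graph $X$ is $k$-joined.
\item For every arrangement $\sigma$ and all pairwise disjoint sets $A,B,F\subseteq V(X)$ with $|A|=|B|=3k$ and $|F|\leq3k$, some carousel for $\sigma$ meets both $A$ and $B$ and is disjoint from $F$.
\end{enumerate}
\end{definition}

In a good pair, any person can take the place of a friend while two other people stand still.

\begin{lemma}\label{lem:move}
Let $(X,Y)$ be $k$-good, and let $a,b,s,t$ be distinct positions. Consider an arrangement in which the occupant $y$ of $s$ is a friend of the occupant of $t$. Then some sequence of friendly swaps avoids $a$ and $b$ and brings $y$ to $t$.
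\end{lemma}

\begin{proof}
Using swaps that avoid $a,b,s,t$, we build disjoint sets
\[
S\subseteq N_X(s)\setminus\{a,b,s,t\}\quad\text{and}\quad T\subseteq N_X(t)\setminus\{a,b,s,t\},
\]
each of size $k$, that are occupied entirely by friends of $y$. We begin with $S=T=\emptyset$ and add one position at a time.

Suppose that $|S|<k$, and put $F=\{a,b,s,t\}\cup S\cup T$, so that $|F|\leq2k+3\leq3k$. Since all degrees are at least $9k$, we can choose a set $A$ of $3k$ positions outside $F$ that are currently occupied by friends of $y$, and then a set $B\subseteq N_X(s)\setminus(A\cup F)$ of size $3k$. Apply (G3) to the current arrangement. Turning the resulting carousel brings a friend of $y$ to a position in $B$ without disturbing $F$, and we add that position to $S$. We enlarge $T$ in the same way, with $N_X(t)$ in place of $N_X(s)$.

Once $|S|=|T|=k$, property (G2) gives an edge $\{s^*,t^*\}$ of $X$ with $s^*\in S$ and $t^*\in T$. The occupants of $s^*$, $t^*$, and $t$ are friends of $y$, so $y$ can walk along the path $s,s^*,t^*,t$.
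\end{proof}

\subsection{Exchanging two people}

\begin{proposition}\label{prop:criterion}
If $(X,Y)$ is $k$-good, then $\FS(X,Y)$ is connected.
\end{proposition}

\begin{proof}
By (G1), the graph $X$ is connected, so the transpositions along its edges generate all permutations of $V(X)$. It is therefore enough to show that, from any arrangement, we can exchange the occupants $u,v$ of any two adjacent positions $a,b$ and return everyone else to where they started.

Let $c$ be a common neighbor of $a$ and $b$, and let $z$ be its occupant. By (G1), there is a common friend $w\neq z$ of $u$ and $v$, and there is a common friend $y\notin\{u,v\}$ of $w$ and $z$. Apply Lemma~\ref{lem:move} twice, first to bring $y$ to $c$ and then to bring $w$ to $c$. The combined sequence $\Sigma$ of swaps avoids $a$ and $b$. Now let $w$ swap with $u$, then with $v$, and then with $u$ again. The occupants of the triangle $(a,b,c)$ change as follows:
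\[
(u,v,w)\longrightarrow(w,v,u)\longrightarrow(v,w,u)\longrightarrow(v,u,w).
\]
These three swaps exchange $u$ and $v$ and have no other net effect. Because $\Sigma$ avoids $a$ and $b$, we can now perform its swaps in reverse order, which restores everyone other than $u$ and $v$.
\end{proof}

\section{Random Graphs}\label{sec:random}

We use the Chernoff bound \cite[Theorem~2.1]{JLR} in the following form. If $Z$ is a binomial random variable with mean $\mu$ and $t>0$, then
\begin{equation}\label{eq:chernoff}
\Pr[Z\leq\mu/2]\leq e^{-\mu/8}\qquad\text{and}\qquad\Pr[Z\geq\mu+t]\leq e^{-t^2/(2\mu+2t)}.
\end{equation}

\subsection{Disconnectedness with high probability}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By \eqref{eq:chernoff}, a given vertex has degree at least $\sqrt{n/2}$ with probability at most $\exp(-\varepsilon^2\sqrt{n/2})$. Thus, with high probability, the maximum degrees satisfy $2\Delta(X)\Delta(Y)<n$. We show, by the argument of Sauer and Spencer \cite{SS}, that $\FS(X,Y)$ then has an isolated vertex.

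Take an arrangement of minimum degree in $\FS(X,Y)$, and name each person after the position they occupy. The degree of this arrangement is the number of edges common to $X$ and $Y$. Suppose that $\{a,b\}$ is such an edge. At most $2\Delta(X)\Delta(Y)\leq n-1$ two-step walks from $a$ take one step in $X$ and one in $Y$, in either order, and at least two of them return to $a$ (through $b$). These walks therefore have at most $n-2$ endpoints, including $a$, so some $c\notin\{a,b\}$ is not an endpoint. This means that
\[
N_X(a)\cap N_Y(c)=N_Y(a)\cap N_X(c)=\emptyset.
\]
Interchange the occupants of $a$ and $c$. Now no edge of $X$ with exactly one end in $\{a,c\}$ is occupied by two friends, whereas $\{a,b\}$ was before. Every other edge keeps its pair of occupants. The new arrangement thus has smaller degree, a contradiction.
\end{proof}

\subsection{Connectedness with high probability}

In view of Proposition~\ref{prop:criterion}, the next result completes the proof of Theorem~\ref{thm:main}.

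\begin{proposition}\label{prop:random}
Let $p\geq20\sqrt{\log n/n}$ and $k=\lceil4(\log n)/p\rceil$. If $X$ and $Y$ are sampled independently from $\mathcal G(n,p)$, then $(X,Y)$ is $k$-good with high probability.
\end{proposition}

\begin{proof}
Assume that $n$ is large, so that $3\leq k\leq5(\log n)/p\leq pn/80$. We use two estimates for a fixed vertex $v$ and a fixed set $R\not\ni v$ in a graph sampled from $\mathcal G(n,p)$:
\begin{align}
\Pr[v\text{ has no neighbor in }R]&\leq(1-p)^k\leq n^{-4}&&\text{if }|R|\geq k,\label{eq:hit}\\
\Pr[v\text{ has fewer than }9k\text{ neighbors in }R]&\leq e^{-k}\leq n^{-4}&&\text{if }|R|\geq n/3.\label{eq:many}
\end{align}
The second follows from \eqref{eq:chernoff}, since the mean is at least $pn/3\geq18k$.

The number of common neighbors of two given vertices is binomial with mean $(n-2)p^2\geq200\log n$, so it is less than $3$ with probability at most $n^{-25}$. Together with \eqref{eq:many} and a union bound, this gives (G1) with high probability. Property (G2) fails with probability at most $n^{2k}(1-p)^{k^2}\leq n^{-2k}$.

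We turn to (G3). Fix $\sigma,A,B,F$, and name each person after the position they occupy under $\sigma$. Then $X$ and $Y$ are independent random graphs on a common vertex set. Since $9k\leq n/8$, we can fix disjoint sets $D$ and $W$ outside $A\cup B\cup F$, each of size at least $n/3$. Put $U=A\cup B\cup W$. Condition on the graph $X|_U$, and suppose that it is $k$-joined. We test each $d\in D$ as a driver, in two steps.

\smallskip
\noindent\textbf{Step 1.} Reveal the friends of $d$ in $W$. The test fails if there are fewer than $9k$ of them, which has probability at most $n^{-4}$ by \eqref{eq:many}. Otherwise, Lemma~\ref{lem:joined}(b) provides disjoint sets $P_1,P_2,P_3\subseteq N_Y(d)\cap W$, each connected in $X$ and of size at least $k$. We choose them by a fixed rule depending only on $X|_U$ and $N_Y(d)\cap W$. Let
\begin{align*}
A'&=\{a\in A: N_X(a)\text{ meets both }P_1\text{ and }P_2\},\\
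B'&=\{b\in B: N_X(b)\text{ meets both }P_2\text{ and }P_3\}.
\end{align*}
By Lemma~\ref{lem:joined}(a), each of $A'$ and $B'$ has at least $3k-2k=k$ elements.

\smallskip
\noindent\textbf{Step 2.} Reveal the edges of $Y$ from $d$ to $A\cup B$ and the edges of $X$ from $d$ to $W$. The test succeeds if $N_Y(d)$ meets both $A'$ and $B'$, and $N_X(d)$ meets both $P_1$ and $P_3$. None of these edges has been examined before, so this step fails with probability at most $4n^{-4}$ by \eqref{eq:hit}.

\smallskip
If the test succeeds, take friends $a\in A'$ and $b\in B'$ of $d$. Since the sets $P_i$ are disjoint and connected, $X$ contains a cycle of the form
\[
d\longrightarrow P_1\longrightarrow a\longrightarrow P_2\longrightarrow b\longrightarrow P_3\longrightarrow d,
\]
which crosses each $P_i$ along a path (possibly a single vertex). Every vertex of this cycle other than $d$ is a friend of $d$. It is therefore a carousel that meets $A$ and $B$ and is disjoint from $F$.

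Given $X|_U$, the test for $d$ depends only on the edges of $X$ and $Y$ between $d$ and $U$. The tests are thus independent, and they all fail with probability at most $(5n^{-4})^{n/3}$. Now (G2) implies that $X|_U$ is $k$-joined, and there are at most $n!\,4^n$ choices of $\sigma,A,B,F$. Hence the probability that (G2) holds and (G3) fails is at most
\[
n!\,4^n\,(5n^{-4})^{n/3}\leq\bigl(8n^{-1/3}\bigr)^n=o(1).\qedhere
\]
\end{proof}

\section{Future Work}\label{sec:future}

We have not tried to optimize the constant $20$. As observed in \cite{BJS} in the language of packings, the expected number of isolated vertices of $\FS(X,Y)$ is $n!(1-p^2)^{\binom n2}$, which tends to $0$ once $p\geq(\sqrt2+\varepsilon)\sqrt{\log n/n}$. The hitting-time question in \cite[Section~7]{ADK} therefore suggests the following.

\begin{question}
Does Theorem~\ref{thm:main}(b) remain true if $20$ is replaced by any constant greater than $\sqrt2$?
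\end{question}

Our argument uses the same scale $k$ for sets of people and for sets of positions, and it uses common neighbors in both graphs. Both features rely on $X$ and $Y$ having comparable densities.

\begin{question}
Is there a version of Proposition~\ref{prop:criterion} with two scales that gives an equally short proof of the results of \cite{BDGM,Krishnan} for unequal edge probabilities?
\end{question}

\end{document}
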